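\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\epsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\unu}{\underline{\nu}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the full justification of a model\\ for internal waves in the Camassa-Holm regime}
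\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duch\^ene, Israwi and Talhouk introduced a Green-Naghdi type model for internal waves of medium amplitude. They proved that it is well-posed over large times, uniformly in the parameters, and that it approximates the two-layer Euler system with precision $\cO(\mu^2)$. We give a short proof of their existence, stability and convergence theorems, under the same hypotheses. Once the scaled derivative of the velocity is taken as a third unknown, the model becomes a first order symmetric hyperbolic system composed with a fixed orthogonal projector. The three theorems then follow from one energy inequality. The consistency estimate needed for convergence is derived directly from the Euler system.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We consider two shallow layers of ideal fluid, lying between a flat bottom and a rigid lid, in horizontal dimension one. The motion of their interface is governed by the \emph{full Euler system}. It is usually described through asymptotic models, which rely on the smallness of a shallowness parameter $\mu$ and an amplitude parameter $\e$. Models of Green-Naghdi type were derived by Choi and Camassa~\cite{CC}, among others. Consistency results may be found in~\cite{BLS,Du14,DIT14}, and Lannes~\cite{La13} solved the Cauchy problem for the full Euler system with a small surface tension.
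\medskip

In the Camassa-Holm regime $\e=\cO(\sqrt\mu)$, Duch\^ene, Israwi and Talhouk~\cite{DIT} constructed a model which is \emph{fully justified}: it is well-posed on the time scale $1/\e$, and its solutions stay close to those of the full Euler system. Their proof is organized around a second order elliptic operator $\mfT$ which acts on the time derivative of the velocity. They estimate $\mfT^{-1}$ and its commutators in $\mu$-dependent spaces, and prove energy estimates in two norms for a linearized system with nonlocal coefficients. They then solve this linear system, control the dependence of the nonlocal operators on the unknown, and conclude by Picard iteration. The extension~\cite{ILT} to uneven bottoms follows the same plan; see also~\cite{Is,DI} for one layer. A Lagrangian approach to the one-layer equations is due to Inci~\cite{In}, but it does not address uniformity in $\mu$, which is essential here.
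\medskip

\emph{In this work, we show that the model is a symmetric hyperbolic system with a linear constraint, and we deduce its full justification from a single energy inequality.} If $\zeta$ is the deformation and $v$ the velocity, we set $U=(\zeta,v,\ell\dx v)^\top$ with $\ell\approx\sqrt\mu$. The model is then exactly
\[
\Pi\big(S(\e U)\dt U+A(\e U)\dx U-F(U)\big)=0,\qquad \Pi U=U.
\]
Here $S$ and $A$ are symmetric $3\times3$ matrices, $F$ is a pointwise term of size $\e$, and $\Pi$ is an orthogonal projector which is a Fourier multiplier. The projector drops out of the energy identity, and with it every derivative of order higher than one. The norms no longer depend on $\mu$, and all that remains of the study of $\mfT^{-1}$ is the short Lemma~\ref{L.ell}. Moreover, a frequency cut-off merely replaces $\Pi$ by another such projector. Hence the same inequality bounds the approximate solutions, proves that they converge, and yields uniqueness, continuity in time, stability and the error estimate. No linear Cauchy problem and no iteration is needed.
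\medskip

Several of the ideas involved have been used before. For the one-layer Green-Naghdi equations, it is known that additional unknowns reveal a projection structure like that of the incompressible Euler equations; see~\cite{NPT} and references therein. Augmented first order systems are also the basis of hyperbolic relaxation~\cite{FG,Du19}. In that context, Duch\^ene, Duran and Msheik~\cite{DDM} balance non-symmetric terms against the singular operator, which is close in spirit to our use of the constraint. The Galerkin scheme is the classical one for symmetric systems and incompressible fluids~\cite{Ta}. Lemma~\ref{L.exp} is a classical expansion~\cite{La,Du14}, which we reprove for completeness, and the cancellations in Section~\ref{S.cons} are those for which the model was designed in~\cite{DIT}. Our contribution is the exact symmetric form of Lemma~\ref{L.sym} and the resulting proof.

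No result of~\cite{DIT} is used. We rely only on the standard product and composition estimates and, for the existence of the Euler solution appearing in the convergence theorem, on~\cite{La13}.

\subsection{Organization of the paper}

Section~\ref{S.Euler} recalls the full Euler system, and Section~\ref{S.main} presents the model and the results. The symmetric system is constructed in Section~\ref{S.sym}, and the energy inequality is obtained in Section~\ref{S.energy}. Existence and stability are proved in Section~\ref{S.WP}, consistency and convergence in Section~\ref{S.just}. Appendix~\ref{S.app} contains the estimates in Sobolev spaces.

\paragraph{Notations}
We denote by $(\cdot,\cdot)$ the inner product of $L^2(\RR)$, and set $\Lambda=(1-\dx^2)^{1/2}$ and $|u|_r=|\Lambda^ru|_{L^2}$, for scalar or vector-valued $u$. Subscripts $t,x,y,z$ stand for derivatives. On a given time interval, $\cW^k$ is the space of $u\in L^\infty_tH^k$ such that $\dt u\in L^\infty_tH^{k-1}$. The constants $C(\lambda_1,\lambda_2,\dots)$ are nondecreasing in their arguments, and may also depend on the Sobolev indices.

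\section{The full Euler system}\label{S.Euler}

We use the dimensionless variables of~\cite{DIT}. Besides $\mu$ and $\e$, the parameters are the depth ratio $\delta$, the density ratio $\gamma$ and the scaled Bond number $\bo$. We set
\[
c=\gamma+\delta,\qquad h_1=1-\e\zeta,\qquad h_2=\delta^{-1}+\e\zeta .
\]
The upper and lower layers are $\{\e\zeta<z<1\}$ and $\{-\delta^{-1}<z<\e\zeta\}$. In these layers, the potentials $\phi_1$ and $\phi_2$ are the variational solutions of $\mu\dx^2\phi_i+\partial_z^2\phi_i=0$, with $\partial_z\phi_i=0$ on the rigid walls and
\[
\phi_1=\psi,\qquad \partial_z\phi_1-\mu\e\zeta_x\dx\phi_1=\partial_z\phi_2-\mu\e\zeta_x\dx\phi_2=:G^\mu\psi\qquad\text{on }\{z=\e\zeta\}.
\]
Let $\psi_i$ be the trace of $\phi_i$ on the interface and $\tau_i=\dx\psi_i$. The full Euler system for $(\zeta,\psi)$ is
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\dt\zeta=\mu^{-1}G^\mu\psi,\\
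&\dt(\tau_2-\gamma\tau_1)+c\zeta_x+\frac\e2\dx(\tau_2^2-\gamma\tau_1^2)=\mu\e\dx\cN+\frac{\mu c}{\bo}\dx^2\Big(\frac{\zeta_x}{\sqrt{1+\mu\e^2\zeta_x^2}}\Big),
\end{aligned}\right.
\end{equation}
where
\[
\cN=\frac{(\zeta_t+\e\zeta_x\tau_2)^2-\gamma(\zeta_t+\e\zeta_x\tau_1)^2}{2(1+\mu\e^2\zeta_x^2)} .
\]
The shear mean velocity $\bar v=\bar v[\zeta,\psi]\in L^2$ is defined by
\begin{equation}\label{vbar}
\mu^{-1}G^\mu\psi=-\dx(f\bar v),\qquad f=f(\e\zeta)=\frac{h_1h_2}{h_1+\gamma h_2}.
\end{equation}
We write $f'$ and $f''$ for the derivatives of $f$, evaluated at $\e\zeta$. Thus $f'=f^2(h_2^{-2}-\gamma h_1^{-2})$.
\medskip

The result of Lannes~\cite[Theorems 5 and 6]{La13} is used in the following form.
\begin{itemize}
\item[(L)] \emph{Let $k\in\NN$. Assume that the initial data are sufficiently smooth and satisfy the hypotheses of~\cite[Theorem 5]{La13}, namely non-vanishing depth and the stability criterion. Then~\eqref{Euler} has a unique solution on an interval $[0,T_*]$, on which $\zeta$ and $\tau_2-\gamma\tau_1$ are bounded in $\cW^k$ and $h_1,h_2$ are bounded from below. The time $T_*$ and the bounds depend only on the constants in these hypotheses, and not otherwise on the parameters. Under the stronger criterion of~\cite[Theorem 6]{La13}, the interval is $[0,T_*/\e]$.}
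\end{itemize}

\section{Main results}\label{S.main}

Let $\unu=\frac{1+\gamma\delta}{3\delta c}$ and $\nu=\unu-\bo^{-1}$. The shallow water regime $\cP_{\rm SW}$ is the set of $\p=(\mu,\e,\delta,\gamma,\bo)$ such that
\[
0<\mu\le\mu_{\max},\quad 0\le\e\le1,\quad \delta_{\min}<\delta<\delta_{\max},\quad 0\le\gamma<1,\quad \bo_{\min}\le\bo\le\infty .
\]
The Camassa-Holm regime $\cP_{\rm CH}$ is the subset where $\e\le M\sqrt\mu$ and $\nu\ge\nu_0>0$. We put
\[
M_{\rm SW}=\max\{\mu_{\max},\delta_{\min}^{-1},\delta_{\max},\bo_{\min}^{-1}\},\qquad M_{\rm CH}=\max\{M_{\rm SW},M,\nu_0^{-1}\}.
\]
The model of~\cite{DIT} is
\begin{equation}\label{model}
\left\{\begin{aligned}
\cM_1&:=\zeta_t+\dx(fv)=0,\\
\cM_2&:=\mfT(v_t+\e\varsigma vv_x)+cq_1\zeta_x+\frac\e2q_1\dx\big((f'-\varsigma)v^2\big)+\frac23\mu\e\alpha\,\dx(v_x^2)=0,
\end{aligned}\right.
\end{equation}
where $q_i=1+\kappa_i\e\zeta$ and $\mfT u=q_1u-\mu\nu\dx(q_2\dx u)$. The constants are
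\begin{equation}\label{const}
\begin{gathered}
\alpha=\frac{1-\gamma}{c^2},\qquad a=f'(0)=\frac{\delta^2-\gamma}{c^2},\qquad \beta=3\unu a,\\
\nu\kappa_1=\frac c3(2\beta-\alpha),\qquad \nu\kappa_2=c\beta,\qquad \nu\varsigma=\frac{2\alpha-\beta}3-\frac a{\bo}.
\end{gathered}
\end{equation}
The energy space is $X^s=H^s\times H^{s+1}$, with $|(\zeta,v)|_{X^s}^2=|\zeta|_s^2+|v|_s^2+\mu|v_x|_s^2$. The depth and ellipticity conditions (H1) and (H2) of~\cite{DIT} together say that
\[
\mfh(\zeta):=\inf_{x\in\RR}\min\{h_1,h_2,q_1,q_2\}
\]
is positive. When $\e=0$, the interval $[0,T/\e]$ is understood as $[0,\infty)$.

\begin{Proposition}[Consistency]\label{P.cons}
Let $\p\in\cP_{\rm SW}$ with $|\nu|\ge\nu_0$, and let $k\ge1$ be an integer. Let $(\zeta,\psi)$ solve~\eqref{Euler} on some time interval, with $h_1,h_2\ge h_0>0$. Assume that $\zeta$ is bounded by $K$ in $\cW^{k+6}$, and that either $\dx\psi$ or $\tau_2-\gamma\tau_1$ is bounded by $K$ in $\cW^{k+5}$. Then $(\zeta,\bar v)$ satisfies
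\[
\|\bar v\|_{\cW^{k+5}}\le C,\qquad \cM_1=0,\qquad \|\cM_2\|_{L^\infty_tH^k}\le C(\mu^2+\mu\e^2),
\]
with $C=C(M_{\rm SW},\nu_0^{-1},h_0^{-1},K)$.
\end{Proposition}

The next three statements are Theorems 3.2, 3.3 and 3.4 of~\cite{DIT}.

\begin{Theorem}[Existence and uniqueness]\label{T.WP}
Let $\p\in\cP_{\rm CH}$, $s>3/2$ and $(\zeta^0,v^0)\in X^s$, with $\mfh(\zeta^0)\ge h_0>0$. Then~\eqref{model} has a unique maximal solution
\[
(\zeta,v)\in C^0([0,T_{\max});X^s)\cap C^1([0,T_{\max});X^{s-1})
\]
with these initial data and such that $\mfh(\zeta(t))>0$ for all $t$. There exist $T^{-1},C_0=C(M_{\rm CH},h_0^{-1},|(\zeta^0,v^0)|_{X^s})$ such that $T_{\max}\ge T/\e$ and
\[
|(\zeta,v)(t)|_{X^s}+|\dt(\zeta,v)(t)|_{X^{s-1}}\le C_0,\qquad \mfh(\zeta(t))\ge h_0/2\qquad\text{on }[0,T/\e].
\]
If $T_{\max}<\infty$, then $|(\zeta,v)(t)|_{X^s}+\mfh(\zeta(t))^{-1}\to\infty$ as $t\to T_{\max}$.
\end{Theorem}

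\begin{Theorem}[Stability]\label{T.stab}
Let $\p\in\cP_{\rm CH}$ and $s>3/2$. Let $(\zeta_j,v_j)$, $j=1,2$, be the solutions of~\eqref{model} with data $(\zeta_1^0,v_1^0)\in X^s$ and $(\zeta_2^0,v_2^0)\in X^{s+1}$, where $\mfh(\zeta_j^0)\ge h_0>0$. Then there exist $T^{-1},C_0=C(M_{\rm CH},h_0^{-1},|(\zeta_1^0,v_1^0)|_{X^s},|(\zeta_2^0,v_2^0)|_{X^{s+1}})$ such that
\[
|(\zeta_1-\zeta_2,v_1-v_2)(t)|_{X^s}\le C_0\,|(\zeta_1^0-\zeta_2^0,v_1^0-v_2^0)|_{X^s}\qquad\text{on }[0,T/\e].
\]
\end{Theorem}

\begin{Theorem}[Convergence]\label{T.conv}
Let $\p\in\cP_{\rm CH}$ and $s>3/2$. Let $(\zeta^0,\psi^0)\in H^{s+N}$, with $N$ large enough, satisfy the hypotheses of~\cite[Theorem 5]{La13} and $\mfh(\zeta^0)\ge h_0>0$. Then there exist $C,T>0$, independent of $\p$, with the following properties. On $[0,T]$, system~\eqref{Euler} has a unique solution $(\zeta,\psi)$ with data $(\zeta^0,\psi^0)$, system~\eqref{model} has a unique solution $(\zeta_a,v_a)$ with data $(\zeta^0,\bar v[\zeta^0,\psi^0])$, and
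\[
|(\zeta,\bar v)(t)-(\zeta_a,v_a)(t)|_{X^s}\le C\mu^2t .
\]
Under the hypotheses of~\cite[Theorem 6]{La13}, the same holds on $[0,T/\e]$.
\end{Theorem}

\begin{Remark}
Proposition~\ref{P.cons} plays the role of~\cite[Theorem 3.1]{DIT}, where $\nu$ must also stay away from zero. The remainder has the same size, but that statement displays the orders $s+9/2$ for $\zeta$ and $s+11/2$ for $\dx\psi$. We ask for more derivatives of $\zeta$, and do not claim to recover that count. This has no effect on Theorem~\ref{T.conv}, whose index $N$ is unspecified in~\cite{DIT} as well.
\end{Remark}

\section{Construction of the symmetric system}\label{S.sym}

In Sections~\ref{S.sym} to~\ref{S.WP}, we fix $\p\in\cP_{\rm CH}$ and $s>3/2$. Set
\[
\ell=\sqrt{\mu\nu},\qquad w=\ell v_x,\qquad U=(\zeta,v,w)^\top .
\]
Since $\nu$ is bounded from above and below, $|U|_r$ is equivalent to $|(\zeta,v)|_{X^r}$, uniformly in $\p$. The $L^2$-orthogonal projector onto the subspace $\{w=\ell v_x\}$ is the Fourier multiplier
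\begin{equation}\label{Pi}
\Pi(E_1,E_2,E_3)^\top=(E_1,\,p,\,\ell p_x)^\top,\qquad p=(1-\ell^2\dx^2)^{-1}(E_2-\ell\dx E_3).
\end{equation}
It has norm one on every $H^r$. We define
\[
b=\varsigma q_2-\frac{2\alpha}{3\nu},\qquad g=\frac12q_1f''v^2+\varsigma\kappa_2w^2,\qquad F=\frac{\e^2}{\ell}\,(gw,0,0)^\top,
\]
\[
S=\begin{pmatrix}cq_1/f&0&0\\0&q_1&0\\0&0&q_2\end{pmatrix},\qquad
A=\begin{pmatrix}\e cq_1f'v/f&cq_1+\e^2g&0\\ cq_1+\e^2g&\e q_1f'v&2\e bw\\0&2\e bw&\e\varsigma q_2v\end{pmatrix},
\]
and
\[
E(U)=S\,\dt U+A\,\dx U-F .
\]
The matrices $S$ and $A$ are symmetric, and are smooth functions of $\e U$.

\begin{Lemma}\label{L.sym}
Let $U=\Pi U\in H^s$, with $\dt U\in H^{s-1}$ and $\mfh(\zeta)>0$. Then
\begin{equation}\label{resid}
\Pi E(U)=\Pi\big(cq_1f^{-1}\cM_1,\ \cM_2,\ 0\big)^\top .
\end{equation}
In particular, \eqref{model} is equivalent to $\Pi E(U)=0$.
\end{Lemma}

\begin{proof}
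By~\eqref{Pi}, it suffices to check that the components of $E(U)$ satisfy $E_1=cq_1f^{-1}\cM_1$ and $E_2-\ell\dx E_3=\cM_2$. The first identity holds because $\e^2g\,(v_x-w/\ell)=0$. For the second one, we use $\ell\dx(vv_x)=vw_x+w^2/\ell$ and $\mu v_x^2=w^2/\nu$ to write
\[
\cM_2=q_1v_t+\e q_1f'vv_x+\Big(cq_1+\frac{\e^2}2q_1f''v^2\Big)\zeta_x-\ell\dx\big(q_2w_t+\e\varsigma q_2vw_x\big)-\e\dx(bw^2).
\]
We split the last term as follows:
\[
-\e\dx(bw^2)=\e\dx(bw^2)-2\e\dx(bw^2)=2\e bww_x+\e^2\varsigma\kappa_2w^2\zeta_x-\ell\dx(2\e bwv_x).
\]
The terms under $-\ell\dx$ now add up to $E_3$, and the others add up to $E_2$.
\end{proof}

\section{Energy estimates}\label{S.energy}

For $n\in\NN$, let $\Pi_n$ be the composition of $\Pi$ with the cut-off to frequencies $|\xi|\le n$, and let $\Pi_\infty=\Pi$. Each $\Pi_n$ is an orthogonal projector which commutes with scalar Fourier multipliers. This is all we use about it in this section.

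Let $I=[0,t_*]$. We denote by $\cU(K,h_0)$ the set of Lipschitz maps $U:I\to H^{s-1}$ such that $|U(t)|_s\le K$ and $\mfh(\zeta(t))\ge h_0$ for all $t\in I$. Below, $C=C(M_{\rm CH},h_0^{-1},K)$ and $C_*=C(M_{\rm CH},h_0^{-1})$. Neither depends on $n$ or $t_*$.

For $U\in\cU(K,h_0)$, one has $-\delta^{-1}\le\e\zeta\le1$, and hence $C_*^{-1}\le S\le C_*$. Let $U_1,U_2\in\cU(K,h_0)$, and write $S_j,A_j,F_j$ for the corresponding coefficients. Lemma~\ref{L.Moser} gives
\begin{equation}\label{Lip}
|S_1-S_2|_\sigma+|A_1-A_2|_\sigma+|F_1-F_2|_\sigma\le C\e\,|U_1-U_2|_\sigma,\qquad\sigma\in\{0,s\}.
\end{equation}
For $F$ we have used $\e^2/\ell\le M\nu_0^{-1/2}\e$. This is the only place in Sections~\ref{S.sym} to~\ref{S.WP} where $\e\le M\sqrt\mu$ is needed. The zero function belongs to $\cU(K,h_0)$, since $\zeta$ vanishes at infinity. Taking $U_2=0$, we see that $S$ and $A$ differ from constant matrices by $\cO(\e)$ in $H^s$, and that $|F|_s\le C\e$.

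\begin{Lemma}\label{L.ell}
Let $U\in\cU(K,h_0)$ and $W=\Pi_nW\in H^{s-1}$. Then $|W|_{s-1}\le C|\Pi_nSW|_{s-1}$ at each time.
\end{Lemma}

\begin{proof}
For $0\le r\le s-1$, one has
\[
C_*^{-1}|W|_r^2\le(S\Lambda^rW,\Lambda^rW)=(\Lambda^r\Pi_nSW,\Lambda^rW)-([\Lambda^r,S]W,\Lambda^rW).
\]
By Lemma~\ref{L.com}, $|W|_r\le C|\Pi_nSW|_{s-1}+C|W|_{r-1}$, and the last term is absent if $r=0$. Starting from $r=s-1$ and replacing $r$ by $\max(r-1,0)$, we conclude in finitely many steps.
\end{proof}

\begin{Proposition}[Energy inequality]\label{P.energy}
Let $n\in\NN\cup\{\infty\}$ and $\sigma\in\{0,s\}$. Let $U_1,U_2\in\cU(K,h_0)$ take their values in the range of $\Pi_n$, with
\[
\Pi_nE(U_1)=0,\qquad \Pi_nE(U_2)=R .
\]
Assume that $\dt U_2$ and $\dx U_2$ are bounded by $K$ in $H^{\max(\sigma,s-1)}$, and set $V=U_1-U_2$. Then $|\dt U_1|_{s-1}\le C$, the energy $\cE=(S_1\Lambda^\sigma V,\Lambda^\sigma V)$ is Lipschitz on $I$, and
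\begin{equation}\label{energy}
|V(t)|_\sigma\le C_*e^{C\e t}\Big(|V(0)|_\sigma+C\int_0^t|R(t')|_\sigma\,dt'\Big).
\end{equation}
\end{Proposition}

\begin{proof}
Since $\Pi_nS_1\dt U_1=\Pi_n(F_1-A_1\dx U_1)$, Lemma~\ref{L.ell} yields $|\dt U_1|_{s-1}\le C$. As $H^{s-1}\subset L^\infty$, it follows that
\begin{equation}\label{div}
|\dt S_1+\dx A_1|_{L^\infty}\le C\e .
\end{equation}
Subtracting the two equations, we find $\Pi_n(S_1\dt V+A_1\dx V-Q)=0$, where
\[
Q=(S_2-S_1)\dt U_2+(A_2-A_1)\dx U_2+F_1-F_2-R .
\]
By~\eqref{Lip}, $|Q|_\sigma\le C\e|V|_\sigma+|R|_\sigma$. When $\sigma=s$, Lemma~\ref{L.ell} also gives
\begin{equation}\label{Vt}
|\dt V|_{s-1}\le C(|V|_s+|R|_s).
\end{equation}

For $\rho\ge1$, let $L=\min(\Lambda,\rho)^\sigma$. This operator is bounded, so that $LV$ is bounded in $H^1$ and Lipschitz in time with values in $L^2$. We apply $L$ to the equation for $V$ and take the inner product with $LV$. The projector disappears because $\Pi_nLV=LV$. By the symmetry of $S_1$ and $A_1$, for almost every $t$,
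\[
\frac d{dt}(S_1LV,LV)=\big((\dt S_1+\dx A_1)LV,LV\big)+2\big(LQ-[L,S_1]\dt V-[L,A_1]\dx V,\,LV\big).
\]
If $\sigma=0$, the commutators vanish. If $\sigma=s$, Lemma~\ref{L.com} and~\eqref{Vt} bound them in $L^2$ by $C\e(|V|_s+|R|_s)$, uniformly in $\rho$. Together with~\eqref{div}, this gives in both cases
\[
\Big|\frac d{dt}(S_1LV,LV)\Big|\le C\big(\e|V|_\sigma+|R|_\sigma\big)|V|_\sigma .
\]
We integrate between two arbitrary times and let $\rho\to\infty$. Since $R\in L^\infty_tH^\sigma$ by the assumptions on $U_2$, we obtain that $\cE$ is Lipschitz, with $|\cE'|\le C\e\cE+C|R|_\sigma\cE^{1/2}$. Gronwall's lemma yields~\eqref{energy}.
\end{proof}

\section{Proof of existence and stability}\label{S.WP}

By Lemma~\ref{L.sym}, we have to solve $\Pi E(U)=0$, $U=\Pi U$, with data $U^0=(\zeta^0,v^0,\ell\dx v^0)^\top\in H^s$.

\begin{proof}[Proof of Theorem~\ref{T.WP}]
\emph{Approximate solutions.} Consider the problem
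\[
\Pi_nE(U^n)=0,\qquad U^n=\Pi_nU^n,\qquad U^n(0)=\Pi_nU^0 .
\]
On the Hilbert space $\Pi_nL^2$, all Sobolev norms are equivalent, and $\Pi_nS$ is coercive, hence invertible, as long as $\mfh>0$. The problem is therefore an ordinary differential equation with a locally Lipschitz vector field. We take $n$ so large that $\mfh\ge3h_0/4$ at $t=0$.

Let $C_*$ be the constant of~\eqref{energy} associated with $h_0/2$, and let $K=2C_*|U^0|_s+1$. As long as $U^n\in\cU(K,h_0/2)$, Proposition~\ref{P.energy} with $\sigma=s$ and $U_2=0$ gives
\[
|\dt U^n|_{s-1}\le C,\qquad |U^n(t)|_s\le C_*e^{C\e t}|U^0|_s,\qquad \mfh(\zeta^n(t))\ge\tfrac34h_0-C\e t .
\]
The third bound follows from the first, because $h_i$ and $q_i$ are affine in $\e\zeta$. Choose $T$ such that $e^{CT}\le2$ and $CT\le h_0/8$. For $\e t\le T$, these bounds are strictly better than those defining $\cU(K,h_0/2)$. By continuity, $U^n$ exists and satisfies them on $[0,T/\e]$.
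\medskip

\emph{Passing to the limit.} We work on a compact interval $I=[0,t_*]\subset[0,T/\e]$. The function $E(U^n)$ is bounded in $H^{s-1}$, and $\Pi_nE(U^n)=0$. Hence, for $n<n'\le\infty$, the function $\Pi_{n'}E(U^n)$ contains only frequencies $|\xi|>n$, and
\begin{equation}\label{tail}
|\Pi_{n'}E(U^n)|_0\le Cn^{1-s}.
\end{equation}
Proposition~\ref{P.energy}, with $\sigma=0$ and the projector $\Pi_{n'}$, then gives
\[
|U^{n'}(t)-U^n(t)|_0\le C(1+t)\,n^{1-s}.
\]
Thus $U^n$ converges in $C^0(I;L^2)$, and by interpolation in $C^0(I;H^1)$. The limit $U=\Pi U$ inherits the bounds on $U^n$. The coefficients converge uniformly, and $\dt U^n\rightharpoonup\dt U$ weakly in $L^2(I\times\RR)$. Hence $E(U^n)\rightharpoonup E(U)$, and~\eqref{tail} with $n'=\infty$ shows that $\Pi E(U)=0$.
\medskip

\emph{Continuity in time.} The map $U$ is weakly continuous with values in $H^s$. By Proposition~\ref{P.energy} with $U_2=0$, the energy $(S\Lambda^sU,\Lambda^sU)$ is continuous. As $S$ is continuous in time with values in $L^\infty$, the function $t\mapsto(S(t_0)\Lambda^sU(t),\Lambda^sU(t))$ is continuous at each $t_0$. It is the square of an equivalent Hilbert norm of $U(t)$, so that $U\in C^0(I;H^s)$.

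It follows that $Z=F-A\dx U$ is continuous in $H^{s-1}$. For almost all $t$ and $t'$,
\[
\Pi S(t)\big(\dt U(t)-\dt U(t')\big)=\Pi\big(Z(t)-Z(t')+(S(t')-S(t))\,\dt U(t')\big).
\]
By Lemma~\ref{L.ell}, $\dt U$ is uniformly continuous in $H^{s-1}$ on a set of full measure. Therefore $U\in C^1(I;H^{s-1})$.
\medskip

\emph{Completion of the proof.} Uniqueness is~\eqref{energy} with $\sigma=0$ and $R=0$. This defines the maximal solution. Suppose that $T_{\max}<\infty$ and that $|U|_s+\mfh^{-1}$ is bounded along a sequence $t_j\to T_{\max}$. The solution restarted at $t_j$ then exists for a time independent of $j$, which contradicts the maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.stab}]
We apply Theorem~\ref{T.WP} to $U_1$ with the index $s$, and to $U_2$ with the index $s+1$. In particular, $\dt U_2$ and $\dx U_2$ are bounded in $H^s$ on $[0,T/\e]$. The result is~\eqref{energy} with $\sigma=s$ and $R=0$.
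\end{proof}

\section{Full justification of the model}\label{S.just}

In the next two subsections, we work under the hypotheses of Proposition~\ref{P.cons} and set $r=k+5$. We write $\cO_j(\omega)$ for a function bounded by $C\omega$ in $\cW^j$. For functions on the strip $\RR\times(0,1)$, the space $H^j$ in the definition of $\cW^j$ is replaced by $L^2_yH^j_x$.

\subsection{Expansion of the tangential velocities}

Let $\bar u_i$ be the vertical mean of $\dx\phi_i$ over the $i$-th layer.

\begin{Lemma}\label{L.exp}
One has $\bar u_i=\cO_r(1)$, $\mu^{-1}G^\mu\psi=\dx(h_1\bar u_1)=-\dx(h_2\bar u_2)$, and
\[
\tau_i=\bar u_i+\cO_{r-2}(\mu),\qquad \tau_i=\bar u_i-\frac\mu{3h_i}\dx(h_i^3\dx\bar u_i)+\cO_{r-4}(\mu^2).
\]
\end{Lemma}

\begin{proof}
For $0<y<1$, let $\Phi_1(x,y)=\phi_1(x,1-yh_1)$ and $\Phi_2(x,y)=\phi_2(x,yh_2-\delta^{-1})$. With $\nabla^\mu=(\dx,\mu^{-1/2}\partial_y)^\top$, the potentials satisfy
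\[
\sum_{i=1}^2\iint P_i\nabla^\mu\Phi_i\cdot\nabla^\mu\chi_i=0,\qquad
P_i=\begin{pmatrix}h_i&-\sqrt\mu\,y\,\dx h_i\\-\sqrt\mu\,y\,\dx h_i&h_i^{-1}\big(1+\mu y^2(\dx h_i)^2\big)\end{pmatrix},
\]
whenever $\nabla\chi_i\in L^2$ and $\chi_1=\chi_2$ on $\{y=1\}$. The matrices $P_i$ are bounded, with positive diagonal and determinant one, hence uniformly positive.
\medskip

\emph{Uniform bounds.} By hypothesis, $\theta=\lambda_2\psi_2-\lambda_1\psi_1$ satisfies $\theta_x=\cO_r(1)$, where $(\lambda_1,\lambda_2)$ is $(1,0)$ or $(\gamma,1)$. Let $D=\dx^l\dt^j$, with $j\le1$ and $j+l\le r$. We bound $e_i=\|\nabla^\mu D\Phi_i\|_{L^2}$ by induction on $j+l$, the differentiation being justified by difference quotients.

The commutators $[D,P_i]\nabla^\mu\Phi_i$ are bounded in $L^2$ by the induction hypothesis. Indeed, the derivatives of $P_i$ which occur are bounded, except for those of order $r$. These are bounded in $L^\infty_yL^2_x$, and multiply $\nabla^\mu\Phi_i\in L^2_yH^1_x$. Thus
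\[
\Big|\sum_{i=1}^2\iint P_i\nabla^\mu D\Phi_i\cdot\nabla^\mu\chi_i\Big|\le C\sum_{i=1}^2\|\nabla^\mu\chi_i\|_{L^2}.
\]
The choices $\chi_1=\chi_2=D\Phi_1$ and $\chi_1=\chi_2=D\Phi_2$ give $e_1\le C(1+e_2)$ and $e_2\le C(1+e_1)$. The choice $(\chi_1,\chi_2)=(\lambda_1D\Phi_1,\lambda_2D\Phi_2-D\theta)$ gives $\lambda_1e_1^2+\lambda_2e_2^2\le C(1+e_1+e_2)$. Since one of the $\lambda_i$ equals one, $e_1+e_2\le C$. Hence $\nabla^\mu\Phi_i=\cO_r(1)$.
\medskip

\emph{Expansion.} We drop the index $i$. In the new coordinates, $\dx\phi$ becomes
\[
u=\Phi_x-yh_x\Phi_y/h=\cO_r(1),\qquad\text{and}\qquad \bar u=\int_0^1u\,dy.
\]
Laplace's equation reads $\dx(hu)+\partial_y\big(\Phi_y/(\mu h)-yh_xu\big)=0$. We integrate it from $y=0$, and we use that $\Phi_x=\tau$ at $y=1$, to obtain
\begin{equation}\label{two}
\Phi_y=\mu h\Big(yh_xu-\dx\Big(h\int_0^yu\Big)\Big),\qquad u=\tau-\int_y^1\dx\Phi_y-\frac{yh_x}h\Phi_y .
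\end{equation}
At $y=1$, the first identity gives the formulas for $G^\mu\psi$. It also shows that $\Phi_y=\cO_{r-1}(\mu)$. By the second identity, $u-\bar u$ and $\tau-\bar u$ are $\cO_{r-2}(\mu)$. Returning to the first one, we get $\Phi_y=-\mu yh^2\bar u_x+\cO_{r-3}(\mu^2)$. We insert this into the mean of the second identity, which is $\tau=\bar u+h^{-1}\dx\big(h\int_0^1y\Phi_y\,dy\big)$, and the lemma follows.
\end{proof}

\subsection{Consistency}\label{S.cons}

\begin{proof}[Proof of Proposition~\ref{P.cons}]
Write $v=\bar v$ and $m=fv$. By Lemma~\ref{L.exp} and~\eqref{vbar}, $m=h_2\bar u_2=-h_1\bar u_1$. Therefore
\[
v=\bar u_2-\gamma\bar u_1=\cO_r(1),\qquad f'v^2=\bar u_2^2-\gamma\bar u_1^2,\qquad \zeta_t=-m_x .
\]
The last identity is $\cM_1=0$. Set $B=v_t+c\zeta_x+\frac\e2\dx(f'v^2)$, so that
\begin{equation}\label{M2}
\cM_2=q_1B-\mu\nu\dx\big(q_2\dx(v_t+\e\varsigma vv_x)\big)+\tfrac23\mu\e\alpha\,\dx(v_x^2).
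\end{equation}
The first expansion of Lemma~\ref{L.exp} and~\eqref{Euler} show that $B=\cO(\mu)$ in $H^{k+2}$. Moreover, $m=v/c+\e a\zeta v+\cO_r(\e^2)$. Consequently, in $H^{k+2}$,
\begin{equation}\label{low}
v_t+c\zeta_x+\e avv_x=\cO(\mu+\e^2),\qquad \zeta_t+v_x/c=\cO(\e),\qquad m_t+\zeta_x=\cO(\mu+\e).
\end{equation}

We now use the second expansion, together with
\[
h^{-1}\dx\big(h^3\dx(m/h)\big)=hm_{xx}+h_xm_x-h_{xx}m-h_x^2m/h .
\]
Setting $Y=\zeta m_{xx}+\zeta_xm_x-\zeta_{xx}m$, we find
\begin{align*}
\tau_2-\gamma\tau_1&=v-\mu c\unu\,m_{xx}-\tfrac13\mu\e(1-\gamma)Y+\cO_{k+1}(\mu^2+\mu\e^2),\\
\tau_2^2-\gamma\tau_1^2&=f'v^2-\tfrac23\mu(1-\gamma)mm_{xx}+\cO_{k+1}(\mu^2+\mu\e).
\end{align*}
In addition, $\cN=\frac12(1-\gamma)m_x^2+\cO(\e)$ in $H^{k+1}$. Let $\approx$ denote equality up to $\cO(\mu^2+\mu\e^2)$ in $L^\infty_tH^k$. The second equation of~\eqref{Euler} becomes
\[
B\approx\mu c\unu\,m_{xxt}+\frac{\mu c}{\bo}\zeta_{xxx}+\mu\e(1-\gamma)\Big(\tfrac13Y_t+\dx\big(\tfrac13mm_{xx}+\tfrac12m_x^2\big)\Big).
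\]
By~\eqref{low}, $Y_t=mm_{xxx}-2m_xm_{xx}-\zeta\zeta_{xxx}+\cO(\mu+\e)$ in $H^k$. Using~\eqref{low} again, the three terms on the right-hand side are respectively $\approx$
\[
\mu\unu v_{xxt}-\frac{\mu\e\beta}3\dx^2(vv_x+c^2\zeta\zeta_x),\qquad -\frac\mu{\bo}\dx^2(v_t+\e avv_x),\qquad \frac{\mu\e\alpha}3\big(2\dx(vv_{xx})-c^2\zeta\zeta_{xxx}\big).
\]
We add them, using~\eqref{const} and $\dx(vv_{xx})=\dx^2(vv_x)-\dx(v_x^2)$:
\begin{equation}\label{B}
B\approx\mu\nu\dx^2(v_t+\e\varsigma vv_x)-\tfrac23\mu\e\alpha\,\dx(v_x^2)-\mu\e c\nu\big(\kappa_2\dx(\zeta\zeta_{xx})-\kappa_1\zeta\zeta_{xxx}\big).
\end{equation}
Finally, \eqref{low} and~\eqref{B} give
\[
(q_1-1)B\approx-\mu\e c\nu\kappa_1\zeta\zeta_{xxx},\qquad
-\mu\nu\dx\big((q_2-1)\dx(v_t+\e\varsigma vv_x)\big)\approx\mu\e c\nu\kappa_2\dx(\zeta\zeta_{xx}).
\]
When these two relations and~\eqref{B} are inserted into~\eqref{M2}, all the terms cancel. Hence $\cM_2\approx0$.
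\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{T.conv}]
Let $k\ge s$ be an integer. For $N$ large enough, (L) provides a solution of~\eqref{Euler} to which Proposition~\ref{P.cons} applies. Thus $U_2=(\zeta,\bar v,\ell\dx\bar v)^\top$ is bounded in $\cW^{k+4}$. Since $\dt\zeta$ is bounded, $\mfh(\zeta)\ge h_0/2$ as long as $\e t\le T$, for some $T>0$ independent of $\p$. By~\eqref{resid},
\[
|\Pi E(U_2)|_s\le|\cM_2|_s\le C(\mu^2+\mu\e^2)\le C(1+M^2)\mu^2 .
\]
Let $U_1$ be the solution with data $U_2(0)$ given by Theorem~\ref{T.WP}, and decrease $T$ if necessary. Then~\eqref{energy}, with $\sigma=s$, yields $|U_1(t)-U_2(t)|_s\le C\mu^2t$ for all $t\le T/\e$ in the interval provided by (L). Both assertions follow.
\end{proof}

\begin{Remark}
The same argument applies to any $(\zeta,v)$ which is bounded in $\cW^{k+2}$, satisfies $\mfh\ge h_0$, and solves~\eqref{model} up to $\cO(\iota)$ in $H^s\times H^s$. It remains within $C\iota t$, in $X^s$, of the solution of~\eqref{model} with the same data. This is the mechanism by which lower order models are justified in~\cite[Section 8]{DIT}.
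\end{Remark}

\appendix
\section{Product and commutator estimates in Sobolev spaces}\label{S.app}

The first lemma is classical; see for instance~\cite{Ta}.

\begin{Lemma}\label{L.Moser}
Let $r>1/2$. Then $H^r(\RR)$ is an algebra which embeds in $L^\infty$. Let $\Gamma$ be smooth in a neighborhood of a compact convex set containing $0$, and let $u_1,u_2\in H^r$ take their values in this set. Then
\[
|\Gamma(u_1)-\Gamma(u_2)|_\sigma\le C(|u_1|_r,|u_2|_r)\,|u_1-u_2|_\sigma,\qquad\sigma\in\{0,r\}.
\]
The constant depends on $\Gamma$ only through the width of the neighborhood and the bounds of finitely many derivatives there.
\end{Lemma}

The second lemma is a standard estimate of Kato-Ponce type~\cite{KP,La06}. We include a proof, because we need it for truncated symbols.

\begin{Lemma}\label{L.com}
Let $s>3/2$, $0\le r\le s$, $1\le\rho\le\infty$ and $L=\min(\Lambda,\rho)^r$. Then
\[
|[L,\varphi]u|_0\le C|\varphi|_s|u|_{r-1},
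\]
where $C$ depends only on $s$.
\end{Lemma}

\begin{proof}
Let $\langle\xi\rangle=(1+\xi^2)^{1/2}$. For $X>0$, one has $|X^r-1|\le C(|X-1|+|X-1|^s)$. Taking $X=\langle\xi\rangle/\langle\eta\rangle$, we see that the symbol of $L$ satisfies
\[
|L(\xi)-L(\eta)|\le\big|\langle\xi\rangle^r-\langle\eta\rangle^r\big|\le C\big(|\xi-\eta|\langle\eta\rangle^{r-1}+|\xi-\eta|^s\langle\eta\rangle^{r-s}\big).
\]
By Plancherel's identity and Young's inequality,
\[
|[L,\varphi]u|_0\le C\big(|\xi\widehat\varphi|_{L^1}|u|_{r-1}+|\varphi|_s\,|\langle\eta\rangle^{r-s}\widehat u|_{L^1}\big).
\]
Since $\langle\cdot\rangle^{1-s}\in L^2$, the Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\end{document}
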